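# The small-mass limit for stochastic wave systems with local friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Smoluchowski–Kramers limit of systems of stochastic damped wave equations whose friction matrix depends pointwise on the solution. For coloured noise and finite-energy data, we prove in every dimension that the solutions are relatively compact in law and that all limits solve a quasilinear parabolic system with a noise-induced drift. In dimensions one and two the whole family converges, at the optimal rate $\sqrt\mu$. In every higher dimension it can fail to converge, and the limit system can blow up from smooth data and lose uniqueness. We also prove the limit for a string driven by thermal space-time white noise. There the limit is a singular quasilinear system, and the noise-induced drift becomes its infinite renormalisation counterterm.

## 1. Introduction and results

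Let $\mathcal O\subset\mathbb R^d$ be bounded and smooth. We study the limit $\mu\to0$ of

$$\mu\ddot u=\Delta u-\gamma(u)\dot u+f(u)+\sigma(u)\dot W,\qquad u(t,x)\in\mathbb R^r,\qquad u|_{\partial\mathcal O}=0. \tag{1}$$

The coefficients are *local*: $\gamma(u)$ means $\gamma(x,u(t,x))$, and likewise for $f$ and $\sigma$. The matrix $\gamma$ is bounded and satisfies $\xi\cdot\gamma\xi\ge\gamma_0|\xi|^2$ with $\gamma_0>0$. It need not be symmetric. We put $a=\gamma^{-1}$, so that $\xi\cdot a\xi\ge a_0|\xi|^2$ for some $a_0>0$.

### Previous results

- In finite dimensions, Hottovy, McDaniel, Volpe and Wehr [HMVW] identified the limit for general state-dependent friction.
- For constant friction, the limit of (1) goes back to Cerrai and Freidlin [CF]. See Salins [Sa] for multiplicative noise, Zine [Z] for singular equations, and Bréhier and Lei [BL] for rates.
- Cerrai and Xi [CX] treated local friction for one scalar equation with coloured noise. Variable wave speed [GV] and Lévy noise [LJW] have since been considered, again for scalar equations. These works write $\gamma(u)\dot u$ as an exact time derivative, which is generally impossible for systems.
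- Cerrai and Debussche [CD] treated systems whose friction is a spatially constant matrix $\mathfrak g(u)$ depending on the whole function $u\in H^1$. They require data in $H^3\times H^2$, and they state that their estimates do not cover local friction.

To our knowledge, the limit was open for systems with local friction. For local friction with space-time white noise it was open even when $r=1$. We treat both problems.

### Coloured noise

Write $H=L^2(\mathcal O;\mathbb R^r)$, with norm $\|\cdot\|$, and write $\|\cdot\|_n$ for the $L^n(\mathcal O)$ norm. The notation $X_\mu=O_P(c_\mu)$ means that $X_\mu/c_\mu$ is bounded in probability for $0<\mu\le1/2$.

In Theorems 1–3, $W$ is a sequence of independent Brownian motions. We assume that $\gamma$ is $C_b^2$, that $f$ is Lipschitz, and that $\sigma=(\sigma_k)$ is $C_b^2$ with values in $\ell^2(\mathbb R^r)$. We also assume $\sigma(x,0)=0$ on $\partial\mathcal O$, so that the noise takes values in $H_0^1$, as in [CD]. The data $(u,\dot u)(0)=(u_0^\mu,u_1^\mu)$ are deterministic and satisfy

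$$\sup_\mu\big(\|\nabla u_0^\mu\|^2+\mu\|u_1^\mu\|^2\big)<\infty,\qquad u_0^\mu\to u_0\ \text{ in }H. \tag{2}$$

We let $u_\mu$ be *any* adapted solution of (1), on any stochastic basis, with $(u_\mu,\dot u_\mu)\in C([0,T];H_0^1\times H)$. Such solutions exist in all dimensions by Galerkin's method. The energy estimate closes for fixed $\mu$, the term $\gamma(u)\dot u$ is a product of a strongly and a weakly convergent factor, and Duhamel's formula gives continuity in time.

The limit system is

$$du=\mathcal A(u)\,dt+\Sigma(u)\,dW,\qquad \mathcal A(u)=a(u)\big(\Delta u+f(u)\big)+S(u),\qquad u(0)=u_0, \tag{3}$$

where

$$\Sigma=a\sigma,\qquad S_i=\sum_{j,k}\frac{\partial a_{ij}}{\partial u_k}J_{jk},\qquad \gamma J+J\gamma^T=\sum_k\sigma_k\otimes\sigma_k .$$

A *solution* of (3) is adapted and has paths in $C([0,T];H_0^1)\cap L^2(0,T;H^2)$. Fix $0\le s<1$.

**Theorem 1 (all dimensions).** Every sequence $\mu\to0$ has a subsequence along which $(u_\mu,W)$ converges in law, with $u_\mu$ taken in $C([0,T];H^s)\cap L^2(0,T;H_0^1)$. Every limit solves (3).

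**Theorem 2 ($d\le2$).** System (3) has a pathwise unique solution $\bar u$, adapted to $W$. With $\epsilon_\mu=\sqrt\mu+\|u_0^\mu-u_0\|$,

$$\|u_\mu-\bar u\|_{L^2(0,T;H_0^1)}=O_P(\epsilon_\mu),\qquad \sup_{t\le T}\|u_\mu-\bar u\|=O_P\Big(\epsilon_\mu+\sqrt{\mu\log(1/\mu)}\Big).$$

The rate $\sqrt\mu$ is optimal whenever $\sigma(u_0)\not\equiv0$:

$$\lim_{c\downarrow0}\ \limsup_{\mu\to0}\ \mathbb P\big(\|u_\mu-\bar u\|_{L^2(0,T;H)}\le c\sqrt\mu\big)=0 .$$

**Theorem 3 ($d\ge3$).**

(a) Let $\tau\le T$ be a stopping time of $W$. Suppose (3) has a $W$-adapted solution $\bar u$ on $[0,\tau]$ with paths in $L^2(0,\tau;W^{2,d})$. Then every solution equals $\bar u$ on $[0,\tau]$, and $\sup_{t\le\tau}\|u_\mu-\bar u\|_{H^s}\to0$ in probability.

(b) On a ball, with $r=5$ and $\sigma=0$, there are smooth admissible $\gamma$ and $f$ with the following two properties.

1. For some smooth $u_0$, the solution of (3) is smooth for $t<1$, becomes unbounded at $t=1$, and has several continuations to $[0,2]$.
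2. For some data with $u_1^\mu=0$, $u_0^\mu$ convergent in $H_0^1$, and $\|u_0^\mu\|_{H^3}=O(\log(1/\mu))$, the family $u_\mu$ does not converge in $L^2(0,\frac12;H)$.

The data in (b2) satisfy the conditions on the data in [CD]. So the convergence theorem of [CD] extends to general local friction exactly when $d\le2$.

### White noise

Now let $\mathcal O=(0,1)$ and let $W$ be a cylindrical Wiener process on $H$. Assume that $\gamma$, $f$ and the $r\times r$ matrix $\sigma$ are $C_b^\infty$, and impose the fluctuation–dissipation relation

$$\sigma\sigma^T=\gamma+\gamma^T .$$

The force $f$ need not be a gradient. Solutions now have Brownian regularity in $x$. Neither $\gamma(u)\dot u$ nor $a(u)\Delta u$ is classically defined, and $J$ is infinite.

Let $e_k=\sqrt2\sin(k\pi x)$, and let $\Pi_N$ project onto the space $H_N$ of the first $N$ modes. Let $\nu$ be the law of the $\mathbb R^r$-valued Brownian bridge, and let $\mathbf m$ be the product of $\nu$ with the law of spatial white noise. With $\varepsilon=\sqrt\mu$ and $v=\varepsilon\dot u$, define $u^{N,\mu}$ by the Galerkin system

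$$du=\varepsilon^{-1}v\,dt,\qquad dv=\Pi_N\Big[\varepsilon^{-1}(\Delta u+f(u))\,dt-\varepsilon^{-2}\gamma(u)v\,dt+\varepsilon^{-1}\sigma(u)\,dW\Big]. \tag{4}$$

It starts from $(\Pi_Nu_0,\Pi_Nv_0)$, where $(u_0,v_0)$ is independent of $W$ and has any law absolutely continuous with respect to $\mathbf m$.

Let $\mathbb W$ be the space of $F\in L^2(\nu)$ whose weak $H$-gradient $DF$ lies in $L^2(\nu;H)$. The form

$$\mathcal D(F,\phi)=\int\big\langle DF,\ a(u)\,(D\phi-\phi f(u))\big\rangle\,d\nu \tag{5}$$

is bounded on $\mathbb W$, and coercive after adding a multiple of the $L^2(\nu)$ inner product. It therefore defines a semigroup $P_t$ on $L^2(\nu)$.

**Theorem 4 (space-time white noise).** The following convergences hold in law in $C([0,T]\times[0,1];\mathbb R^r)$.

(a) For fixed $\mu$, $u^{N,\mu}$ converges as $N\to\infty$ to a process $u=u_\mu$ such that $(u,\dot u)$ is Markov. It solves (1) without renormalisation:

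$$\mu\langle\dot u(t)-\dot u(0),h\rangle=\int_0^t\langle\Delta u+f(u),h\rangle\,ds+\int_0^t\langle h,\sigma(u)dW\rangle-\lim_{K\to\infty}\int_0^t\langle\gamma(u)\Pi_K\dot u,h\rangle\,ds. \tag{6}$$

(b) As $\mu\to0$, $u_\mu$ converges to the continuous Markov process $u$ with semigroup $P_t$ started from $u_0$. So does $u^{N,\mu}$ when $N\to\infty$ and $\mu\to0$ at any relative speed. The limit satisfies

$$\begin{aligned}\langle u(t)-u_0,h\rangle={}&\int_0^t\langle a(u)f(u),h\rangle\,ds+\int_0^t\langle h,a(u)\sigma(u)dW\rangle\\&+\lim_{K\to\infty}\int_0^t\big\langle a(u)\Delta\Pi_Ku+c_K(\operatorname{div}a)(u),h\big\rangle\,ds,\end{aligned} \tag{7}$$

where $(\operatorname{div}a)_i=\sum_j\partial a_{ij}/\partial u_j$ and $c_K=\sum_{k\le K}e_k^2$. Locally uniformly in $(0,1)$, $c_K=K+O(1)$.

Equations (6) and (7) hold for all $h\in C_c^\infty$, with a suitable cylindrical Wiener process $W$. The limits in $K$ are in probability, uniformly in $t$.

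Theorem 4 is a statement in law. We do not treat white noise with deterministic data or without the fluctuation–dissipation relation. Nor do we compare (7) with the local-in-time pathwise theories of quasilinear singular SPDEs [GH, BGN].

### Method

Theorems 1–3 rest on one new estimate. We subtract from the velocity a pointwise Ornstein–Uhlenbeck field, truncated so that its momentum is uniformly small. We then correct the energy using the Laplacian cut off at frequency $\mu^{-1/2}$. The result is a uniform bound in the energy space, with no structural assumption on $\gamma$. The cross terms are in the spirit of hypocoercivity [DMS].

Theorem 4 uses a first-order formulation of the resolvent equation in which $\gamma$ is never differentiated. All its bounds are therefore independent of $N$. For an $L^2$ approach in finite dimensions, see [B].

## 2. The uniform estimate

We write $\mathfrak dX$ for the drift of a real Itô process $X$. In Sections 2–4 a prime denotes the derivative of a coefficient in $u$, and constants do not depend on $\mu$.

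**Lemma 5.** Let $X,Y,\Theta\ge0$ be adapted processes depending on $\mu$, with $X(0)$ deterministic. If $\mathfrak dX+Y\le\Theta X$ and $\int_0^T\Theta=O_P(1)$, then $\sup_tX+\int_0^TY=O_P(X(0))$. If $X(0)=0$, then $X\equiv0$.

*Proof.* The process $e^{-\int_0^t\Theta}X(t)+\int_0^te^{-\int_0^s\Theta}Y\,ds$ is a nonnegative supermartingale. Apply the maximal inequality. ∎

### Splitting the velocity

Write $u=u_\mu$. Let $\delta\in(0,1)$ be a constant to be chosen independently of $\mu$. Take $\chi\in C_c^\infty(\{|p|<\delta\};[0,1])$ with $\chi(0)=1$, and solve

$$dp=-\mu^{-1}\gamma(u)p\,dt+\chi(p)\sigma(u)\,dW,\qquad p(0)=0. \tag{8}$$

This is a Lipschitz equation in $H$, and it also holds for almost every $x$. Itô's formula for $(|p|^2-\delta^2)_+^3$ gives $|p|\le\delta$.

For fixed $\mu$, $p$ is a continuous $H_0^1$-valued Itô process. To see this, replace $p$ in the drift by a smooth compactly supported function of $p$ that is the identity on $\{|p|\le\delta\}$, and stop when $\|\nabla u\|$ is large. The coefficients then have linear growth on $H_0^1$, so the Picard iterates are bounded there. The equation itself gives continuity.

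Set

$$\zeta=p/\sqrt\mu,\qquad w=\dot u-p/\mu,\qquad \sigma^\flat=(1-\chi(p))\sigma(u).$$

Itô's formula gives $\mathfrak d|\zeta|^{2n}\le\mu^{-1}(C_n-\gamma_0|\zeta|^{2n})$. For small $c>0$ it also gives $\mathfrak d\,e^{c\|\zeta\|^2}\le C/\mu$. Hence

$$\mathbb E|\zeta(t,x)|^n\le C_n,\qquad \sup_t\|\zeta\|=O_P\big(\sqrt{\log(1/\mu)}\big),\qquad |\sigma^\flat|\le C_\delta\sqrt\mu\,|\zeta|. \tag{9}$$

Subtracting (8) from (1),

$$\mu\,dw=\big(\Delta u-\gamma(u)w+f(u)\big)dt+\sigma^\flat dW,\qquad w(0)=u_1^\mu. \tag{10}$$

### Splitting the frequencies

Put $R=(1-\mu\Delta)^{-1}$, $\Lambda=-\Delta R$ and $U=Ru$. Then $u=U+\mu\Lambda u$. The operator $R$ is a contraction on $H_0^1$ and on every $L^n$. The spectral theorem gives

$$\mu\|\Lambda g\|\le\|g\|,\quad \sqrt\mu\|\Lambda g\|\le\|\nabla g\|,\quad \sqrt\mu\|\nabla Rg\|\le\|g\|,\quad |\langle\Lambda g,h\rangle|\le\|\nabla g\|\|\nabla h\|. \tag{11}$$

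Define $D,G,K\ge0$ by

$$D^2=\langle\nabla u,\nabla\Lambda u\rangle=\|\Lambda u\|^2+\mu\|\nabla\Lambda u\|^2,\qquad G=\|\nabla\zeta\|,\qquad K=\|(1+|\nabla u|)\zeta\|.$$

Then

$$\|U\|_{H^2}\le CD,\qquad \|u-U\|\le\sqrt\mu\|\nabla u\|,\qquad \|\nabla(u-U)\|\le\sqrt\mu\,D. \tag{12}$$

**Proposition 6.** In every dimension, if $\delta$ is small enough,

$$\mathcal N_\mu:=\sup_{t\le T}\big(\|\nabla u\|^2+\mu\|w\|^2+\|\nabla p\|^2\big)+\int_0^T\big(\|w\|^2+D^2+G^2+K^2\big)dt=O_P(1).$$

*Proof.* Consider

$$E_0=\tfrac12\|\nabla u\|^2+\tfrac\mu2\|w\|^2,\quad E_1=\langle\Lambda u,a(u)p\rangle,\quad E_2=\mu\langle\Lambda u,w\rangle,\quad E_3=\|\nabla p\|^2 .$$

The Itô formulas for $E_0$ and $E_2$ follow by projecting onto finitely many eigenfunctions. In $E_0$ the two terms $\langle\Delta u,w\rangle$ cancel before the projection is removed. Below, $C$ is independent of $\delta$, and

$$\mathcal R=1+\|\zeta\|_4^4+\|\nabla u\|^2+\|\nabla p\|^2.$$

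Using $u=U+\mu\Lambda u$ in the term $\mu^{-1}\langle\nabla u,\nabla p\rangle$, we find

$$\mathfrak dE_0=\mu^{-1}\langle\Lambda u,p\rangle+\langle\nabla\Lambda u,\nabla p\rangle-\langle\gamma w,w\rangle+\langle f,w\rangle+\tfrac1{2\mu}\|\sigma^\flat\|^2.$$

Next,

$$d(ap)=\big(a'[w]p+a'[\zeta]\zeta-p/\mu\big)dt+\chi a\sigma\,dW, \tag{13}$$

so that

$$\mathfrak dE_1=-\mu^{-1}\langle\Lambda u,p\rangle+\sqrt\mu\langle w,\Lambda(a\zeta)\rangle+\langle\Lambda\zeta,a\zeta\rangle+\langle\Lambda u,a'[w]p+a'[\zeta]\zeta\rangle.$$

The singular terms $\pm\mu^{-1}\langle\Lambda u,p\rangle$ cancel. We have $|\langle\nabla\Lambda u,\nabla p\rangle|\le DG$ and $\|\nabla(a\zeta)\|\le C(G+K)$. By (11), the last three terms of $\mathfrak dE_1$ are bounded by

$$C(\|w\|+G)(G+K)+CD\big(\delta\|w\|+\|\zeta\|_4^2\big).$$

Therefore

$$\mathfrak d(E_0+E_1)\le-\tfrac{\gamma_0}2\|w\|^2+CD\big(G+\|\zeta\|_4^2\big)+C\big(G^2+K^2+\delta^2D^2\big)+C_\delta\mathcal R.$$

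The other two functionals supply the missing dissipation:

$$\mathfrak dE_2=\mu\langle\Lambda w,w\rangle+\sqrt\mu\langle\Lambda\zeta,w\rangle-D^2+\langle\Lambda u,f-\gamma w\rangle\le-\tfrac12D^2+C\big(\|w\|^2+G^2+\mathcal R\big),$$

$$\mathfrak dE_3=-2\langle\nabla\zeta,\nabla(\gamma\zeta)\rangle+\|\nabla(\chi\sigma)\|^2\le-\gamma_0G^2+CK^2+C_\delta\mathcal R.$$

Let $E=1+E_0+E_1+\kappa E_2+ME_3$. Choose $\kappa\le1/4$ small and then $M$ large, both independently of $\delta$. Young's inequality gives

$$\mathfrak dE+\tfrac{\gamma_0}4\|w\|^2+\tfrac\kappa4D^2+G^2+K^2\le C\big(K^2+\delta^2D^2\big)+C_\delta\mathcal R. \tag{14}$$

By (11), $|E_2|\le E_0$ and $|E_1|\le C\|\nabla u\|(\|\nabla p\|+\delta+\delta\|\nabla u\|)$. So for $M$ large and $\delta$ small, $E$ is comparable to $1+\|\nabla u\|^2+\mu\|w\|^2+\|\nabla p\|^2$.

It remains to bound $K$. In every dimension, $\|g\|_{2d/(d-1)}^2\le C\|g\|\|g\|_{H^1}$. Apply this to $\nabla U$, and use $\sqrt\mu|\zeta|\le\delta$ on the high frequencies. With (12) and Hölder's inequality,

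$$K\le\|\zeta\|+C\|\zeta\|_{2d}\|\nabla u\|^{1/2}D^{1/2}+\delta D\le\|\zeta\|+C_\delta\|\zeta\|_{2d}^2\|\nabla u\|+2\delta D.$$

Now fix $\delta$ so small that all the $\delta^2D^2$ terms in (14) are absorbed. Then

$$\mathfrak dE+c\big(\|w\|^2+D^2+G^2+K^2\big)\le C_\delta\big(1+\|\zeta\|_{4d}^4\big)E.$$

The claim follows from (2), (9) and Lemma 5. ∎

## 3. Proof of Theorem 1

Define a symmetric $\mathbb R^r$-valued bilinear form $B=B(x,u)$ by

$$B[\xi,\xi]=\int_0^\infty a'[e^{-t\gamma}\xi]\,e^{-t\gamma}\xi\,dt.$$

It is $C_b^1$ in $(x,u)$, and it satisfies $2B[\gamma\xi,\xi]=a'[\xi]\xi$ and $\sum_kB[\sigma_k,\sigma_k]=S$. Set

$$q=a(u)p+B(u)[p,p].$$

This is a pointwise version of the perturbed test functions used in [CD]. By (8), (13) and Itô's formula,

$$d(u+q)=\big(w+S(u)+g_1\big)dt+\big(\Sigma(u)+h_1\big)dW, \tag{15}$$

where

$$g_1=a'[w]p+B'[w+p/\mu][p,p]+(\chi^2-1)S,\qquad h_1=-a\sigma^\flat+2\chi B[p,\sigma].$$

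Since $|p|\le\delta$,

$$|q|+|h_1|\le C\sqrt\mu|\zeta|,\qquad |g_1|\le C\sqrt\mu|\zeta|\big(1+|w|+|\zeta|^2\big),\qquad \|\nabla q\|\le C\sqrt\mu(G+K). \tag{16}$$

**Compactness.** Use again $\sqrt\mu|\zeta|\le\delta$. By Proposition 6, $u+q$ is bounded in probability in $L^\infty(0,T;H_0^1)$, and its drift is bounded in probability in $L^2(0,T;H)$. Its diffusion coefficient is bounded. So $u+q$ is bounded in probability in $C^{1/3}([0,T];H)$, and it is tight in $C([0,T];H)$. By (9), $\sup_t\|q\|\to0$ in probability. Also $\int_0^\cdot w\,dt$ is tight in $C([0,T];H^{-1})$.

Pass to a subsequence and a Skorokhod representation on which $(u_\mu,\int_0^\cdot w,W,\mathcal N_\mu)$ converges almost surely. Denote the limit of $u_\mu$ by $\bar u$. Almost surely, $w$ converges weakly in $L^2(0,T;H)$ to some $\bar w$.

Interpolation gives $u_\mu\to\bar u$ in $C([0,T];H^s)$. By (12), $U$ tends to $\bar u$ in $C([0,T];H)$ and is bounded in $L^2(0,T;H^2)$. Hence $\bar u\in L^2(0,T;H^2)$, and both $U$ and $u_\mu$ converge in $L^2(0,T;H_0^1)$.

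**Identification.** By (10),

$$\int_0^t\big(\Delta u_\mu-\gamma(u_\mu)w+f(u_\mu)\big)ds=\mu w(t)-\mu u_1^\mu-\int_0^t\sigma^\flat dW\longrightarrow0$$

in probability. The matrices $\gamma(u_\mu)$ are bounded and converge in measure. Thus $\gamma(\bar u)\bar w=\Delta\bar u+f(\bar u)$.

In (15), the contributions of $q$, $g_1$ and $h_1$ vanish by (16). Independence of future increments passes to the limit, so the limiting $W$ is a Wiener process for the filtration of $(\bar u,W)$. The bounded integrands $\Sigma(u_\mu)$ converge uniformly in time in Hilbert–Schmidt norm. Approximation by Riemann sums then shows that the stochastic integrals converge. This proves (3).

Finally, $\Sigma(\bar u)$ is bounded in time in $H_0^1(\mathcal O;\ell^2)$. Continuity of $\bar u$ in $H_0^1$ follows from the Itô formula for the squared norm in the Gelfand triple $H^2\cap H_0^1\subset H_0^1\subset H$ [LR, Theorem 4.2.5], after stopping. ∎

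## 4. Proof of Theorem 2

Write $L^n_{tx}=L^n((0,T)\times\mathcal O)$. For $d\le2$, Ladyzhenskaya's inequality $\|g\|_4^2\le C\|g\|\|g\|_{H^1}$ embeds $L^\infty(0,T;H)\cap L^2(0,T;H^1)$ in $L^4_{tx}$.

Let $\bar u$ solve (3), and put $b=1+|\bar u|+|\Delta\bar u|\in L^2_{tx}$. For any $U\in H^2\cap H_0^1$,

$$\big|\mathcal A(U)-\mathcal A(\bar u)-a(U)\Delta(U-\bar u)\big|\le Cb\,|U-\bar u|. \tag{17}$$

**A stability inequality.** Suppose that $y=U+\rho$ is an $H$-valued Itô process with

$$dy=\big(\mathcal A(U)-a(U)\Delta\psi+g\big)dt+\big(\Sigma(U)+h\big)dW, \tag{18}$$

where $U,\psi\in H^2\cap H_0^1$ and $\rho\in H_0^1$ for almost every time. Set $e=y-\bar u$, so that $U-\bar u=e-\rho$. Apply Itô's formula, use (17), and integrate by parts in $\langle e,a(U)\Delta(e-\rho-\psi)\rangle$. This gives

$$\mathfrak d\|e\|^2+a_0\|\nabla e\|^2\le C\big(m\|e\|_4^2+\|e\|_4\|\tilde g\|_{4/3}+z\big),$$

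where

$$m=1+\|\nabla U\|_4^2+\|b\|,\qquad \tilde g=|g|+b|\rho|,\qquad z=\|\nabla\rho\|^2+\|\nabla\psi\|^2+\|h\|^2.$$

By the inequalities of Ladyzhenskaya and Young,

$$\mathfrak d\|e\|^2+\tfrac{a_0}2\|\nabla e\|^2\le C\big(m^2\|e\|^2+\|e\|^{2/3}\|\tilde g\|_{4/3}^{4/3}+z\big). \tag{19}$$

**Uniqueness.** Take $U$ to be a second solution and $\rho=\psi=g=h=0$. Then $\int_0^Tm^2<\infty$ almost surely, so Lemma 5 gives $U=\bar u$. Weak existence (Theorem 1) and pathwise uniqueness yield a $W$-adapted solution, by the Yamada–Watanabe theorem [Ku].

**Upper bound.** Return to $U=Ru_\mu$ and set

$$y=u+q+\mu\,a(U)Rw,\qquad \rho=y-U,\qquad k=\gamma(u)w-f(u),\qquad \psi=\mu Rk.$$

Since $Rk=k+\Delta\psi$, equation (10) gives

$$\mu\,dRw=(\Delta U-k-\Delta\psi)\,dt+R\sigma^\flat dW.$$

Combining this with (15) yields (18), with

$$\begin{aligned}g&=g_1+(a(u)-a(U))\gamma(u)w+a(U)(f(u)-f(U))+S(u)-S(U)+a'(U)[\mu Rw+Rp]\,Rw,\\ h&=h_1+\Sigma(u)-\Sigma(U)+a(U)R\sigma^\flat .\end{aligned}$$

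For fixed $\mu$ the drift lies in $L^2(0,T;H)$, because $H^2\subset L^\infty$.

By (11), (12) and Proposition 6, both $u-U$ and $\mu Rw$ are $O_P(\sqrt\mu)$ in $L^\infty(0,T;H)\cap L^2(0,T;H_0^1)$. Together with (9), this shows that

$$\omega=|u-U|+\mu|Rw|+\sqrt\mu\big(|\zeta|+|R\zeta|+|\zeta|^3\big)$$

is $O_P(\sqrt\mu)$ in $L^4_{tx}$. Likewise $\nabla U$ is $O_P(1)$ in $L^4_{tx}$. We have

$$|\rho|+|h|\le C\big(\omega+|R\sigma^\flat|\big),\qquad \tilde g\le C\omega\big(b+|w|+|Rw|\big),\qquad \|\nabla\psi\|\le\sqrt\mu\|k\|,$$

$$|\nabla\rho|\le|\nabla(u-U)|+|\nabla q|+C\mu|\nabla Rw|+C\omega\big(1+|\nabla U|\big).$$

By Hölder's inequality and (16),

$$\int_0^Tm^2=O_P(1),\qquad \|\tilde g\|_{L^{4/3}_{tx}}=O_P(\sqrt\mu),\qquad \int_0^Tz=O_P(\mu).$$

Since $\|e\|^{2/3}\mu^{2/3}\le\|e\|^2+\mu$, inequality (19) allows us to apply Lemma 5 with

$$X=\|e\|^2+\mu,\qquad \Theta=C\big(m^2+\mu^{-2/3}\|\tilde g\|_{4/3}^{4/3}+\mu^{-1}z\big).$$

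By (2), $X(0)\le C\epsilon_\mu^2$. Hence $\sup_t\|e\|+\|\nabla e\|_{L^2_{tx}}=O_P(\epsilon_\mu)$. Both upper bounds follow from $u-\bar u=e-q-\mu a(U)Rw$, the estimates above, and (9).

**Lower bound.** Let $\delta_\tau g=g(\cdot+\tau)-g$, and let $|\cdot|_*$ be the norm of $L^2(0,T/2;H)$. As $\tau\to0$,

$$\tau^{-1}|\delta_\tau\bar u|_*^2\longrightarrow I:=\int_0^{T/2}\|\Sigma(\bar u)\|^2dt\quad\text{in probability}.$$

Indeed, the drift contributes $O(\tau)$ to $|\delta_\tau\bar u|_*$. The squared martingale increment over $[t,t+\tau]$ equals $\int_t^{t+\tau}\|\Sigma\|^2$ plus a centred term of variance $O(\tau^2)$, and these centred terms are uncorrelated at distances greater than $\tau$.

If $\sigma(u_0)\not\equiv0$, then $I>0$ almost surely. On the other hand, $|\delta_\tau u_\mu|_*\le\tau\|\dot u_\mu\|_{L^2_{tx}}$. Taking $\tau=\theta\mu$ gives

$$2\mu^{-1/2}\|u_\mu-\bar u\|_{L^2_{tx}}\ge\sqrt\theta\Big(\tau^{-1/2}|\delta_\tau\bar u|_*-\sqrt\theta\,\|\sqrt\mu\,w+\zeta\|_{L^2_{tx}}\Big).$$

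The last norm is $O_P(1)$. For a small fixed $\theta$ and all small $\mu$, the right side therefore exceeds a positive constant with probability as close to one as we wish. ∎

## 5. Proof of Theorem 3

### Part (a)

Let $u$ be any solution driven by $W$, and put $e=u-\bar u$. Inequality (17) holds in every dimension. On $[0,\tau]$, Itô's formula and the Sobolev inequality $\|e\|_{2d/(d-2)}\le C\|\nabla e\|$ give

$$\mathfrak d\|\nabla e\|^2\le-a_0\|\Delta e\|^2+C\big\|(b+|\nabla\bar u|)e\big\|^2+C\|\nabla e\|^2\le C\big(1+\|\bar u\|_{W^{2,d}}^2\big)\|\nabla e\|^2.$$

By Lemma 5, $e=0$ on $[0,\tau]$.

The pair $(\bar u(\cdot\wedge\tau),\tau)$ is a measurable function of $W$, and the law of $W$ is fixed. By Lusin's theorem, this pair can be adjoined to the convergence in Theorem 1. Hence $\sup_{t\le\tau}\|u_\mu-\bar u\|_{H^s}$ tends to zero in law, and so in probability.

### Part (b)

We first choose a self-similar function and then fit the coefficients to it, as in [SJ, M]. Non-uniqueness comes from an instability of its expanding phase, a mechanism familiar from [JS].

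**Step 1: the profile.** Away from $(t,x)=(1,0)$, write

$$|x|^2+i(1-t)=Qe^{iZ},\qquad Z\in[-\tfrac\pi2,\tfrac\pi2],\qquad \mathsf s=\sin Z,\quad \mathsf c=\cos Z.$$

Let $\mathbf e=(1,0)\in\mathbb R^2$. Given a smooth curve $P:[-\frac\pi2,\frac\pi2]\to\mathbb R^2$ with $P(\pm\frac\pi2)=\pm\mathbf e$, define

$$V=-\mathbf e\log Q+h(Z),\qquad h'=(\mathsf s\,\mathbf e-P)/\mathsf c.$$

The function $h$ is smooth on the closed interval. Since $\partial_t\log Q=-\mathsf s/Q$ and $\partial_tZ=-\mathsf c/Q$, we have $Q\,\partial_tV=P$.

Put $m=|x|^2$. Then $m\partial_mZ=-\mathsf{sc}$ and $m\partial_mV=\mathsf sP-\mathbf e$. On radial functions, $m\Delta=4(m\partial_m)^2+(2d-4)m\partial_m$. Therefore

$$Q\,\Delta V=N(Z):=(2d-4)\frac{\mathsf sP-\mathbf e}{\mathsf c}-4\mathsf s\,(\mathsf sP)',$$

and $N$ is smooth on the closed interval.

We now choose $P$ so that $P\cdot N>0$ everywhere. Take $P=\ell\,\mathbf n$, where $\mathbf n(Z)$ is a unit vector, $\ell=1+\beta\mathsf{sc}$, and $\beta=1/48$. With $\varphi=\mathsf s\ell$,

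$$\mathbf n\cdot N=(2d-4)\frac{\varphi-\mathbf n\cdot\mathbf e}{\mathsf c}-4\mathsf s\varphi'.$$

Wherever $\mathbf n=-\mathbf e$, this equals

$$\mathsf c\Big(\frac{2d-4}{1-\mathsf s}-4\mathsf s\Big)+\beta\mathsf s^2(2d-12\mathsf c^2)\ \ge\ \frac{\mathsf c}2+\frac{\mathsf s^2}8-\frac{\mathsf c}4\ >\ 0.$$

Here we used $d\ge3$ and $2-4\mathsf s(1-\mathsf s)\ge1$.

Next, $\varphi(\frac\pi2)=1$ and $\varphi'(\frac\pi2)=-\beta$. So there is $Z_0\in(0,\frac\pi2)$ such that $\varphi\ge1$ and $\varphi'<0$ on $[Z_0,\frac\pi2]$. On that interval, $\mathbf n\cdot N\ge-4\mathsf s\varphi'>0$ whatever $\mathbf n$ is. Take $\mathbf n=-\mathbf e$ for $Z\le Z_0$, and let it rotate smoothly to $\mathbf e$ inside $(Z_0,\frac\pi2)$.

**Step 2: the friction matrix.** Both $Q\,\partial_tZ$ and $Q\,\Delta Z$ are smooth functions of $Z$. For small $\eta>0$, the function $\tilde V=(V,\eta Z)\in\mathbb R^3$ therefore satisfies

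$$Q\,\partial_t\tilde V=\tilde P(Z),\qquad Q\,\Delta\tilde V=\tilde N(Z),\qquad \tilde P\cdot\tilde N>0.$$

The matrix

$$\Gamma=\mathrm{Id}-\frac{\tilde P\otimes\tilde P}{|\tilde P|^2}+\frac{\tilde N\otimes\tilde N}{\tilde P\cdot\tilde N}$$

is symmetric positive definite, and $\Gamma\tilde P=\tilde N$. Extend it to a $C_b^\infty$ function on $\mathbb R$ with $\Gamma\ge\gamma_1\mathrm{Id}$, where $0<\gamma_1\le1$. Then

$$\Gamma(\tilde V_3/\eta)\,\partial_t\tilde V=\Delta\tilde V.$$

The function $\tilde V$ is smooth except at $(1,0)$, where it is unbounded. By scaling, $|\nabla\tilde V|\le C/|x|$ and $|\partial_t\tilde V|+|\nabla^2\tilde V|\le C/Q$. Also $\int Q^{-2}dt=\pi|x|^{-2}$, which is locally integrable for $d\ge3$. So $\tilde V$ belongs locally to $C_tH^1\cap L^2_tH^2$.

**Step 3: boundary conditions.** Let $\mathcal O=\{|x|<3\}$. Let $v$ be $\tilde V$ times a smooth cutoff equal to one on $\{|x|\le1\}$ and supported in $\{|x|<2\}$. Then $\Gamma(v_3/\eta)\partial_tv=\Delta v+F(t,x)$, with $F$ smooth and supported in $1\le|x|\le2$. Cut $F$ off smoothly in time outside a neighbourhood of $[0,2]$.

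To make the equation autonomous, add a fourth component $\theta=e^{-\lambda_1t}\phi_1(x)$, where $\phi_1>0$ is the first Dirichlet eigenfunction. It solves the heat equation. Use the force

$$F\big(-\lambda_1^{-1}\log(\theta/\phi_1(x)),\,x\big),$$

extended by zero for $\theta\le0$. It is smooth and compactly supported in $(x,\theta)$.

**Step 4: non-uniqueness.** Add a fifth component $Y$ with equation

$$\partial_tY+\gamma_1\sin(LY)\,\partial_tv_1=\Delta Y. \tag{20}$$

The resulting $5\times5$ friction matrix is admissible, with $\gamma_0=\gamma_1/2$. One solution with smooth data is $(v,\theta,0)$. By part (a), it is the only one for $t<1$.

For $1<t\le2$ and $|x|^2\le t-1$, we have $-\partial_tv_1=\ell/Q\ge1/(2(t-1))$. Put

$$\underline Y=L^{-1}(t-1)\,\phi\big(x/\sqrt{t-1}\big),\qquad \phi(y)=(1-|y|^2)_+^3.$$

With $\alpha=(1-|y|^2)_+$,

$$\phi-\tfrac12y\cdot\nabla\phi-\Delta\phi=\alpha^3+(3|y|^2+6d)\alpha^2-24|y|^2\alpha\le C_d\,\phi,$$

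because the middle expression is negative for small $\alpha>0$. Also $\sin(L\underline Y)\ge L\underline Y/2$. Thus $\underline Y$ is a subsolution of (20) when $L=4C_d/\gamma_1$.

Take $t_n\downarrow1$ with $t_n\le3/2$. On $[t_n,2]$, equation (20) is a semilinear heat equation with smooth bounded coefficients. Its solution with $Y_n(t_n)=\underline Y(t_n)$ lies in $L^2(t_n,2;W^{2,d})$, and $Y_n\ge\underline Y$ by comparison.

The source terms are dominated by $|\partial_tv_1|\in L^2_{tx}$, and the data tend to zero in $H_0^1$. So the $Y_n$ are uniformly bounded in $L^2_tH^2\cap H^1_tL^2$. A subsequence converges to a solution $Y\ge\underline Y$ on $[1,2]$ with $Y(1)=0$. Extend it by zero for $t<1$. Then $(v,\theta,0)$ and $(v,\theta,\pm Y)$ are three solutions with the same smooth data. This proves (b1).

**Step 5: non-convergence.** For $0\le t\le1/2$, put

$$\bar u^n(t)=\big(v,\theta,(-1)^nY_n\big)(t_n+t).$$

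These are regular solutions in the sense of part (a). Their data lie in $H^3$ and converge in $H_0^1$ to $(v,\theta,0)(1)$. By part (a), for each $n$ the wave solutions with data $(\bar u^n(0),0)$ converge to $\bar u^n$ as $\mu\to0$.

Let $n(\mu)$ run through all large integers as $\mu\to0$, so slowly that this error tends to zero and $\|\bar u^{n(\mu)}(0)\|_{H^3}=O(\log(1/\mu))$. The fifth component of $\bar u^n$ is at least $\underline Y(t_n+\cdot)$ for even $n$, and at most $-\underline Y(t_n+\cdot)$ for odd $n$. Hence the resulting family $u_\mu$ does not converge. ∎

## 6. Proof of Theorem 4

The notation of Sections 2–5 is no longer used.

It suffices to take $(u_0,v_0)$ with law $\mathbf m$ and to prove convergence jointly with $(u_0,v_0)$. Since this marginal is fixed, weighting by any density in $L^1(\mathbf m)$ preserves the convergence. It also preserves (6) and (7).

Write $\mathbf E$ for integration against $\mathbf m$. Functions on $H_N^2$ are regarded as functions of $(u,v)$ through $\Pi_N$. A *polynomial* depends on finitely many Fourier coefficients, and a *polynomial field* has polynomial components and takes values in some $H_K$. The adjoints of the gradients $D_u,D_v$ are

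$$\delta_u\Psi=-\langle\Delta u,\Psi\rangle-\operatorname{tr}D_u\Psi,\qquad \delta_v\Psi=\langle v,\Psi\rangle-\operatorname{tr}D_v\Psi.$$

Weak gradients are defined by duality with polynomial fields. Both $\mathbf E\|D_uF\|^2$ and $\mathbf E\|D_vF\|^2$ are diagonal in the Hermite basis. So if one of these weak gradients of $F\in L^2$ lies in $L^2$, the Hermite partial sums of $F$ converge together with that gradient. In particular, polynomials are dense in $\mathbb W$.

The generator of (4) is

$$L=\varepsilon^{-1}\mathsf A+\varepsilon^{-1}\langle f,D_v\rangle-\varepsilon^{-2}\delta_v\Pi_N\gamma^TD_v,\qquad \mathsf A=\langle v,D_u\rangle+\langle\Delta u,D_v\rangle.$$

The operator $\mathsf A$ is antisymmetric and annihilates $\mathcal H=\frac12(\|\nabla u\|^2+\|v\|^2)$ on $H_N^2$. Since $L\mathcal H$ is bounded above, (4) does not explode.

### Step 1: the finite-dimensional resolvent

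Put $\lambda_0=\|f\|_\infty^2/(4\gamma_0)$ and fix $\lambda>\lambda_0$. For bounded smooth $g$, let $F=(\lambda-L)^{-1}g$ be the probabilistic resolvent. It is bounded, and it is smooth by Hörmander's theorem. Set $j=\varepsilon^{-1}D_vF$.

Use cutoffs $\chi_n=\chi(\mathcal H/n)$, where $\chi$ is smooth, compactly supported and equal to one near zero. They satisfy $\mathsf A\chi_n=0$ and $\|D_v\chi_n\|\le Cn^{-1/2}$. Testing the resolvent equation with $\chi_n^2F$ and letting $n\to\infty$ gives $j\in L^2$ and

$$\mathcal Q_N(F,j):=\mathbf E\big[\lambda F^2+\langle j,\gamma j\rangle-F\langle f,j\rangle\big]=\mathbf E[gF]. \tag{21}$$

Testing with $\chi_n\phi$, for a polynomial $\phi$ on $H_N^2$, gives

$$\mathbf E\big[\lambda F\phi-\phi\langle f,j\rangle\big]+\varepsilon^{-1}\mathbf E\big[F\mathsf A\phi+\langle j,\gamma D_v\phi\rangle\big]=\mathbf E[g\phi]. \tag{22}$$

In (21) and (22) the coefficients are evaluated at $\Pi_Nu$. We write $\mathcal Q$ for the form with coefficients evaluated at $u$.

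The forms $\mathcal Q_N$ are coercive on $L^2(\mathbf m)\times L^2(\mathbf m;H)$, uniformly in $N$, and $\|F\|_{L^2}\le\|g\|_{L^2}/(\lambda-\lambda_0)$. Euler's formula $e^{tL}g=\lim_k(1-tL/k)^{-k}g$ then shows that the transition semigroup extends to a strongly continuous semigroup on $L^2$, with norm at most $e^{\lambda_0t}$. Identities (21) and (22) extend to all square-integrable $g$.

When $f=0$, taking $\phi=1$ shows that the process is stationary. The same cutoffs show that its resolvent is adjoint to that of

$$\hat L=-\varepsilon^{-1}\mathsf A-\varepsilon^{-2}\delta_v\Pi_N\gamma D_v.$$

So $\hat L$ generates the time-reversed process.

### Step 2: bounds independent of $N$ and $\mu$

**Lemma 7.** Let $\Psi(u)\in H$, and let $M(u)$ be an operator on $H_N$, both smooth in $u\in H_N$. For $n\ge1$ and $0\le s\le s+\tau\le T$,

$$\Big\|\sup_{s\le t\le s+\tau}\Big|\int_s^t\langle\dot u,\Psi(u)\rangle\Big|\,\Big\|_{L^n(\mathbb P)}\le C_n\sqrt\tau\,\big(\mathbf E\|\Psi\|^{2n}\big)^{1/(2n)}, \tag{23}$$

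$$\mathbb E\sup_{t\le T}\Big|\int_0^t\big(\langle v,Mv\rangle-\operatorname{tr}M\big)\Big|\le C\varepsilon\,\big(\mathbf E\|M\|_{HS}^2\big)^{1/2}. \tag{24}$$

The constants do not depend on $N$ or $\mu$.

*Proof.* Let first $f=0$. We use the forward–backward martingale decomposition [LZ, GJ]. Adding Itô's formulas for a smooth $G$ in the two directions of time shows that $\int_s^t(L+\hat L)G$ is the sum of a forward and a backward local martingale increment. Each has bracket density at most $C\varepsilon^{-2}\|D_vG\|^2$.

Here $L+\hat L=-\varepsilon^{-2}\delta_v\Gamma D_v$, where $\Gamma=\Pi_N(\gamma+\gamma^T)\Pi_N\ge2\gamma_0$ on $H_N$.

- For (23), take $G=\varepsilon\langle v,\Gamma^{-1}\Pi_N\Psi\rangle$.
- For (24), assume without loss of generality that $M$ is symmetric. Take $G=\varepsilon^2\langle v,Xv\rangle$ with $\Gamma X+X\Gamma=M$, so that $\|X\|_{HS}\le C\|M\|_{HS}$.

In each case $-(L+\hat L)G$ is the required integrand. Stationarity and the Burkholder–Davis–Gundy inequality give the two bounds in $L^{2n}(\mathbb P)$ and $L^2(\mathbb P)$ respectively.

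For general $f$, the function $\sigma^{-1}f$ is bounded. By Girsanov's theorem, the law of $(u,v)$ has a density with respect to the force-free law whose $L^2$ norm is bounded independently of $N$ and $\mu$. Apply the Cauchy–Schwarz inequality. ∎

The same density bound transfers Gaussian moment estimates to fixed times. In particular,

$$\|u(t,x)-u(t,y)\|_{L^n(\mathbb P)}\le C_n|x-y|^{1/2}.$$

Apply (23) componentwise, with $\Psi$ the indicator of an interval of length $l$ containing $x$, divided by $l$. This gives

$$\|u(t,x)-u(s,x)\|_{L^n(\mathbb P)}\le C_n\big(|t-s|^{1/2}l^{-1/2}+l^{1/2}\big).$$

Take $l=|t-s|^{1/2}$ for $|t-s|\le1$. By Kolmogorov's criterion, the family $u^{N,\mu}$ is tight in $C([0,T]\times[0,1])$.

For fixed $\mu$, use (4) and apply (23) to the friction term. The increments of the $k$th Fourier coefficient of $v$ then have $L^n$ norm at most $C_{n,\mu}k|t-s|^{1/2}$. Thus $v$ is tight in $C([0,T];H^{-2})$, where $H^{-2}$ is the dual of $H^2\cap H_0^1$.

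### Step 3: convergence of resolvents

Let $N\to\infty$. Either keep $\mu$ fixed and take $g\in L^2(\mathbf m)$, or let $\mu\to0$ and take $g\in L^2(\nu)$. Let $g_N$ be the conditional expectation of $g$ given the first $N$ modes, and let $(F_N,j_N)$ be the corresponding pair from Step 1.

By (21), a subsequence converges weakly to some $(F,j)$. Multiplication by $\gamma(\Pi_Nu)$ and by $f(\Pi_Nu)$ converges strongly on the relevant $L^2$ spaces, by dominated convergence.

*Fixed $\mu$.* The limit has $D_vF=\varepsilon j$ and satisfies (22), with coefficients evaluated at $u$, for every polynomial $\phi$. We claim that any such pair satisfies

$$\mathcal Q(F,j)=\mathbf E[gF].$$

Let $T_n$ be the orthogonal projection onto polynomials of degree at most $n$ in the first $n$ modes. This space is invariant under $\mathsf A$, so

$$\mathbf E[F\,\mathsf AT_nF]=\mathbf E[T_nF\,\mathsf AT_nF]=0.$$

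Also $T_nF\to F$ and $D_vT_nF\to D_vF$. Taking $\phi=T_nF$ in (22) proves the claim. By linearity and coercivity, the solution is unique. In this case we set $\bar j=j$.

*Vanishing $\mu$.* Since $D_vF_N=\varepsilon j_N\to0$, the function $F$ depends only on $u$. Set $\bar j=\mathbf E[j\mid u]$.

For a polynomial $\phi(u)$ we have $\mathsf A\phi=\delta_vD\phi$, and hence $\varepsilon^{-1}\mathbf E[F_N\mathsf A\phi]=\mathbf E\langle j_N,D\phi\rangle$. The limit of (22) is therefore

$$\lambda\mathbf E[F\phi]+\mathbf E\langle\bar j,D\phi-\phi f\rangle=\mathbf E[g\phi]. \tag{25}$$

Next take $\phi=\varepsilon\langle v,\Psi(u)\rangle$ in (22), with $\Psi$ a polynomial field. The average over $v$ of

$$\mathsf A\langle v,\Psi\rangle=\langle v,D\Psi\,v\rangle+\langle\Delta u,\Psi\rangle$$

is $-\delta_u\Psi$. In the limit we obtain $\mathbf E[F\delta_u\Psi]=\mathbf E\langle\gamma^T\bar j,\Psi\rangle$. Hence $F\in\mathbb W$ and $\bar j=a^TDF$.

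Since polynomials are dense in $\mathbb W$, equation (25) says that

$$\lambda\mathbf E[F\phi]+\mathcal D(F,\phi)=\mathbf E[g\phi]\qquad\text{for all }\phi\in\mathbb W.$$

Thus $F$ is the resolvent of $P_t$ applied to $g$. Taking $\phi=F$ gives $\mathcal Q(F,\bar j)=\mathbf E[gF]$.

*Strong convergence.* In both cases, expand the quadratic form and use (21):

$$\mathcal Q_N(F_N-F,\,j_N-\bar j)\longrightarrow\mathbf E[gF]-2\mathcal Q(F,\bar j)+\mathcal Q(F,\bar j)=0.$$

In the second case, $j$ may be replaced by $\bar j$ in the limit of the cross term because the other factors depend only on $u$. By coercivity, $F_N\to F$ in $L^2(\mathbf m)$. The limit is unique, so the whole sequence converges.

### Step 4: convergence of the processes

For fixed $\mu$, the limit operators $R_\lambda g=F$ satisfy the resolvent identity and $\|R_\lambda\|\le(\lambda-\lambda_0)^{-1}$. As $\lambda\to\infty$, the energy identity gives $F\to0$ and $j\to0$. Then (22) gives $\lambda R_\lambda g\rightharpoonup g$. So $R_\lambda$ is injective and has dense range. By the Hille–Yosida theorem, it is the resolvent of a strongly continuous semigroup on $L^2(\mathbf m)$.

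The Trotter–Kato theorem [EK, Theorem 1.6.1] says that, for semigroups with a common bound $e^{\lambda_0t}$, strong convergence of the resolvents to that of a generator implies strong convergence of the semigroups. It allows the underlying spaces to vary, and it applies in both regimes.

Let $X=(u,v)$, and let $g_i$ be bounded continuous functions of finitely many modes. The Markov property gives, for $0=t_0<t_1<\cdots<t_k$ and large $N$,

$$\mathbb E\prod_{i=0}^kg_i(X_{t_i})=\mathbf E\Big[g_0\,e^{t_1L}\big(g_1e^{(t_2-t_1)L}(g_2\cdots)\big)\Big].$$

When $\mu\to0$, take $g_i=g_i(u)$ for $i\ge1$. The right side converges to the same expression for the limiting semigroup. With tightness, this proves the convergence of $u^{N,\mu}$ in (a) and (b), and the Markov property of the limits.

For a sequence $\mu\to0$, choose $N(\mu)\to\infty$ so fast that the Prokhorov distance between the laws of $u^{N(\mu),\mu}$ and $u_\mu$ tends to zero. This proves the convergence of $u_\mu$.

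### Step 5: the equations

Pass to a subsequence converging jointly with $W$. Stochastic integrals converge as in Section 3.

For (6), test (4) against $\Pi_Nh$. By (23), replacing the friction term by $\int\langle\dot u,\Pi_K\gamma^Th\rangle$ causes an error whose expected supremum is at most

$$C\big(\mathbf E\|\gamma^T\Pi_Nh-\Pi_K\gamma^Th\|^2\big)^{1/2}.$$

This tends to zero when $N\to\infty$ and then $K\to\infty$. For fixed $K$, all remaining terms pass to the limit in $N$. This proves (6).

For (7), fix $K\le N$ and put $\Psi(u)=\Pi_K(a(u)^Th)$. Itô's formula gives

$$\int_0^t\langle\dot u,\gamma^T\Psi\rangle\,ds=\int_0^t\big(\langle v,D\Psi\,v\rangle+\langle\Delta u+f,\Psi\rangle\big)ds+\int_0^t\langle\Psi,\sigma\,dW\rangle-\varepsilon\big[\langle v,\Psi\rangle\big]_0^t.$$

Let $N\to\infty$ and $\mu\to0$. The boundary term involves only $K$ modes of $v$, so it vanishes in probability for each $t$. Since $\|D\Psi\|_{HS}\le C_h\sqrt K$, estimate (24) allows us to replace $\langle v,D\Psi\,v\rangle$ by

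$$\operatorname{tr}D\Psi=\sum_{k\le K}\sum_{i,j}\int_0^1e_k^2\,\frac{\partial a_{ij}}{\partial u_j}\,h_i\,dx=\langle c_K\operatorname{div}a,h\rangle.$$

Also $\langle\Delta u,\Psi\rangle=\langle a\Delta\Pi_Ku,h\rangle$. By (23), the left side differs from $\langle u(t)-u(0),h\rangle$ by an error controlled by $\gamma^T\Psi-h=-\gamma^T(1-\Pi_K)a^Th$.

Pass to the limit at finitely many times, and then use continuity in $t$. The limit process satisfies

$$\begin{aligned}\mathbb E\sup_{t\le T}\Big|\langle u(t)-u_0,h\rangle&-\int_0^t\langle a\Delta\Pi_Ku+c_K\operatorname{div}a,h\rangle\,ds-\int_0^t\langle\Psi,f\,ds+\sigma\,dW\rangle\Big|\\&\le C\,\|(1-\Pi_K)a^Th\|_{L^2(\nu;H)}.\end{aligned}$$

As $K\to\infty$, the right side tends to zero and $\Psi\to a^Th$ boundedly in $H$. This proves (7). ∎
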